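\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbf R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\gjms}{\mathbf P^{2m}_n}
\newcommand{\Q}{\frac{n-2m}2 Q_n^{2m}}
\newcommand{\N}{\mathcal N}

\title[A short proof of the Hang--Yang conjecture]{A short proof of the Hang--Yang conjecture for GJMS equations on $\Sp^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liouville type theorem of Hyder and Ng\^o for the equation
\[
\gjms (v) = \Q (\ve v+v^{-\alpha})
\]
on $\Sp^n$, where $n\geq 3$ is odd and $\gjms$ is the GJMS operator of order $2m>n$. We show that positive smooth solutions are constant if $0<\ve<1$ and $0<\alpha\leq (2m+n)/(2m-n)$, and also if $\ve=0$ and $0<\alpha<(2m+n)/(2m-n)$. In particular, the smallness of $\ve$ assumed in earlier work is unnecessary, which answers a question of Hyder and Ng\^o. The proof uses no compactness theorem, no Pohozaev identity, and no continuity argument. It rests on a sharp two-point estimate for potentials on $\Sp^n$, obtained from a single inversion.
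\end{abstract}

\maketitle

\section{Introduction}

Fix an odd integer $n\geq 3$ and an integer $m>n/2$. For $\ve\geq 0$ and $\alpha>0$, we study positive solutions of
\begin{equation}\label{eq-main}
\gjms (v) = \Q (\ve v+v^{-\alpha}) \quad\text{in } \Sp^n .
\end{equation}
If $\Delta$ denotes the Laplace--Beltrami operator of the unit sphere $\Sp^n\subset\R^{n+1}$, then the GJMS operator \cite{GJMS} in \eqref{eq-main} is the product
\begin{equation}\label{eq-gjms}
\gjms = L_{m-1}\cdots L_1L_0, \qquad
L_i := -\Delta-\Big(i+\frac n2\Big)\Big(i-\frac n2+1\Big),
\end{equation}
and the constant $Q_n^{2m}$ is defined by $\Q=\gjms(1)$. The critical exponent of the problem is
\[
\alpha^* := \frac{2m+n}{2m-n}>1 .
\]

The interest in \eqref{eq-main} comes from the sharp Sobolev inequality for the Paneitz operator $\mathbf P_3^4=\Delta^2+\frac12\Delta-\frac{15}{16}$ on $\Sp^3$, due to Yang and Zhu \cite{YZ}. Hang and Yang \cite{HY} reproved this inequality by replacing $\mathbf P^4_3$ with $\mathbf P^4_3+\ve$ and showing, by symmetrization and a Kazdan--Warner identity, that the minimizers of the perturbed problem are constant. They expected the same of all critical points.

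\smallskip
\noindent\textbf{The Hang--Yang conjecture} (\cite[Conjecture 1.1]{HY}). \textit{For small $\ve>0$, the equation $\mathbf P_3^4(v)+\ve v=-v^{-7}$ has no non-constant positive smooth solution on $\Sp^3$.}
\smallskip

Zhang \cite{Zhang} proved the conjecture by the method of moving planes. Hyder and Ng\^o \cite[Theorem 1.1]{HN} then treated \eqref{eq-main} for all $n$ and $m$ as above. They found some $\ve_*\in(0,1)$ such that positive smooth solutions are constant if $0<\ve<\ve_*$ and $0<\alpha\leq\alpha^*$, or if $\ve=0$ and $0<\alpha<\alpha^*$. Their proof has three stages: an integral equation on $\R^n$; a compactness theorem, proved by blow-up analysis and a Pohozaev identity; and moving planes in integral form. The compactness theorem and the smallness of $\ve$ are needed because moving planes requires the decreasing term $v^{-\alpha}$ to dominate the increasing term $\ve v$. Later, L\^e and Nguyen \cite{LN} recovered the symmetry step for $\ve=0$ by moving spheres. For the related equations of order less than $n$, where the exponent is positive, see \cite{CLS, LNN}.

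Integration of \eqref{eq-main} gives $(1-\ve)\int_{\Sp^n} v\,d\mu=\int_{\Sp^n} v^{-\alpha}\,d\mu$, where $\mu$ is the surface measure. Thus positive solutions can exist only for $\ve<1$. Our main result covers this whole range.

\begin{theorem}\label{thm-main}
Let $n\geq 3$ be odd and let $m>n/2$ be an integer. Assume that
\begin{enumerate}
\item either $\ve\in(0,1)$ and $0<\alpha\leq\alpha^*$,
\item or $\ve=0$ and $0<\alpha<\alpha^*$.
\end{enumerate}
Then the constant $(1-\ve)^{-1/(1+\alpha)}$ is the only positive smooth solution of \eqref{eq-main}.
\end{theorem}

Some comments are in order.
\begin{itemize}
\item Theorem \ref{thm-main} is \cite[Theorem 1.1]{HN} with $\ve_*=1$. The case $\ve\in[\ve_*,1)$ was raised as an open question in \cite[Section 1]{HN}, and we know of no earlier answer.
\item After multiplying $v$ by a constant, one obtains the Hang--Yang conjecture for all $0<\ve<15/16$, that is, for every $\ve>0$ for which their equation has a positive solution.
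\item The pair $(\ve,\alpha)=(0,\alpha^*)$ must be left out, since conformal transformations then turn $v\equiv1$ into non-constant solutions.
\item The nonlinearity $\ve t+t^{-\alpha}$ can be replaced by any positive $C^1$ function $F$ with $|tF'(t)|<\alpha^*F(t)$, monotone or not; see Theorem \ref{thm-general}.
\end{itemize}

Let us describe the proof. We stay on the sphere and write $|x-y|$ for the distance in $\R^{n+1}$. With $p=2m-n$, the equation \eqref{eq-main} implies
\[
v(x)=\int_{\Sp^n}|x-z|^pf(z)\,d\mu(z),
\]
where $f$ is a positive multiple of $\ve v+v^{-\alpha}$. We measure how far a function $h:\Sp^n\to\R$ is from being constant by the following variant of its Lipschitz constant:
\begin{equation}\label{eq-N}
\N(h):=\sup_{x\neq y}\frac{2\sinh|h(x)-h(y)|}{|x-y|}.
\end{equation}
The whole argument is the chain of inequalities
\begin{equation}\label{eq-chain}
\N\Big(\frac{\log v}{p}\Big)\leq \N\Big(\frac{\log f}{2n+p}\Big)\leq\theta\,\N\Big(\frac{\log v}{p}\Big)
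\quad\text{for some }\theta<1 .
\end{equation}
The first inequality holds for the potential of any positive continuous function $f$. The second is the mean value theorem.

The closest earlier argument is the method of moving spheres in integral form of Y.Y. Li \cite{Li}; see \cite{CLO} for its counterpart with planes, \cite{JLX} for moving spheres on $\Sp^n$, and \cite{LN} for the present kernel. The comparison identity \eqref{eq-compare} below and the sign of its kernel are the standard ones of that method, written on $\Sp^n$. Proving uniqueness by contracting a logarithmic oscillation under a positive integral operator goes back to Birkhoff \cite{Birkhoff}, and two-point estimates of moduli of continuity are familiar from, for example, \cite{KNV, AC}. What appears to be new is the quantity \eqref{eq-N}, together with the first inequality in \eqref{eq-chain}. This quantity records the comparisons for all inversions of a given radius that preserve $\Sp^n$, so no sphere has to be moved. It also satisfies $\N(-h)=\N(h)$, which is why the monotonicity of the nonlinearity plays no role.

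The paper is self-contained and is arranged as follows.

\tableofcontents

\section{Two auxiliary results}

\subsection{Basics of inversions preserving the sphere}\label{subsec-inv}

Let $\rho>0$ and let $a\in\R^{n+1}$ satisfy $|a|^2=1+\rho^2$. For $z\in\Sp^n$ we set
\[
\lambda(z):=\frac{\rho}{|z-a|},\qquad z^*:=a+\lambda(z)^2(z-a),
\]
so that $z^*$ is the image of $z$ under the inversion of $\R^{n+1}$ with center $a$ and radius $\rho$; see Figure \ref{fig-inv}. Since $2a\cdot(z-a)+\rho^2=-|z-a|^2$, we have
\[
|z^*|^2=|a|^2+\lambda(z)^2\big(2a\cdot(z-a)+\rho^2\big)=|a|^2-\rho^2=1 .
\]
Hence $z\mapsto z^*$ is an involution of $\Sp^n$, and $\lambda(z^*)=1/\lambda(z)$. It exchanges the cap
\[
\Sigma:=\{z\in\Sp^n:\lambda(z)>1\}
\]
with the cap $\{\lambda<1\}$, and these two caps cover $\Sp^n$ up to a null set.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.6]
\draw (0,0) circle (1);
\draw[line width=1.6pt] (-60:1) arc (-60:60:1);
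\draw[dashed] (60:1) -- (2,0) -- (-60:1);
\draw (2,0) -- (-0.5627,0.8266);
\fill (2,0) circle (0.025) node[right] {$a$};
\fill (20:1) circle (0.035) node[below left] {$z$};
\fill (-0.5627,0.8266) circle (0.035) node[above left] {$z^*$};
\node at (0.78,-0.3) {$\Sigma$};
\node at (1.4,-0.52) {$\rho$};
\node at (-1.1,-0.6) {$\Sp^n$};
\end{tikzpicture}
\caption{An inversion of radius $\rho$ preserving $\Sp^n$.}\label{fig-inv}
\end{figure}

We need three classical identities. For $x,z\in\Sp^n$,
\begin{align}
|z-z^*|&=\rho\,\big|\lambda(z)-\lambda(z)^{-1}\big|=2\rho\sinh|\log\lambda(z)|,\label{eq-i1}\\
|x^*-z^*|&=\lambda(x)\lambda(z)|x-z|,\label{eq-i2}\\
\lambda(z)^{-2}|x-z^*|^2-|x-z|^2&=\rho^2\big(1-\lambda(x)^{-2}\big)\big(1-\lambda(z)^{-2}\big).\label{eq-i3}
\end{align}
The first holds because $z$ and $z^*$ lie on one ray from $a$, at distances $\rho/\lambda(z)$ and $\rho\lambda(z)$. The other two follow by expanding the squares with $a$ as origin. By \eqref{eq-i2} the map $z\mapsto z^*$ is conformal with factor $\lambda^2$, so its Jacobian on $\Sp^n$ is $\lambda^{2n}$.

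Any two points of the sphere are exchanged by such an inversion, and the radius can be prescribed.

\begin{lemma}\label{lem-pair}
Let $\rho>0$ and let $x,y\in\Sp^n$ be distinct. Then there is $a\in\R^{n+1}$ with $|a|^2=1+\rho^2$ for which $x\in\Sigma$ and $x^*=y$.
\end{lemma}

\begin{proof}
Choose $t>0$ with $t(1+t)|x-y|^2=\rho^2$ and put $a=x+t(x-y)$. From $2x\cdot(x-y)=|x-y|^2$ we get $|a|^2=1+\rho^2$. Moreover $\lambda(x)^2=(1+t)/t>1$, and so $x^*=a-(1+t)(x-y)=y$.
\end{proof}

\subsection{From the differential equation to an integral equation on the sphere}

The next lemma expresses the known fact that the Green function of $\gjms$ is a multiple of $|x-z|^{2m-n}$; compare \cite[(1.15)]{HY} and \cite[Theorem 2.2]{HN}. We include a direct proof based on \eqref{eq-gjms}.

\begin{lemma}\label{lem-green}
Let $n\geq3$ be odd and $m>n/2$. There is $\gamma=\gamma(m,n)>0$ such that, if $v\in C^\infty(\Sp^n)$ and $\gjms(v)=\gjms(1)f$, then
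\[
v(x)=\gamma\int_{\Sp^n}|x-z|^{2m-n}f(z)\,d\mu(z)\quad\text{for all }x\in\Sp^n .
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $r(z)=|x-z|$. As $r^2=2-2x\cdot z$, we have $\Delta r^2=n(2-r^2)$ and $|\nabla r^2|^2=r^2(4-r^2)$. Therefore, away from $x$,
\[
\Delta r^\beta=\beta(\beta+n-2)r^{\beta-2}-\frac\beta2\Big(\frac\beta2+n-1\Big)r^\beta .
\]
For $\beta=2i+2-n$ this reads $L_i(r^{2i+2-n})=2i(n-2i-2)r^{2i-n}$. Given $\vp\in C^\infty(\Sp^n)$, apply Green's formula outside the geodesic ball of radius $\delta$ about $x$ and let $\delta\to0$. The boundary terms are $O(\delta^{2i})$ if $i\geq1$, and for $i=0$ they give the usual point mass. Thus
\begin{align*}
\int_{\Sp^n}r^{2i+2-n}L_i\vp\,d\mu&=2i(n-2i-2)\int_{\Sp^n}r^{2i-n}\vp\,d\mu\qquad(i\geq1),\\
\int_{\Sp^n}r^{2-n}L_0\vp\,d\mu&=(n-2)|\Sp^{n-1}|\,\vp(x).
\end{align*}
Removing the factors of \eqref{eq-gjms} one at a time, we arrive at
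\[
\int_{\Sp^n}r^{2m-n}\,\gjms(\vp)\,d\mu=c\,\vp(x),\qquad c:=(n-2)|\Sp^{n-1}|\prod_{i=1}^{m-1}2i(n-2i-2),
\]
and $c\neq0$ since $n$ is odd. The choice $\vp=v$ gives the claimed formula with $\gamma=\gjms(1)/c$. The choice $\vp=1$ gives $\gamma\int_{\Sp^n}r^{2m-n}\,d\mu=1$, so $\gamma>0$.
\end{proof}

\section{A two-point estimate}

In this section we prove the first inequality in \eqref{eq-chain}. No differential equation is involved, and $p$ need not be an integer.

\begin{theorem}\label{thm-twopoint}
Let $p>0$ and $q:=2n+p$. Let $f$ be positive and continuous on $\Sp^n$, and let
\[
u(x):=\int_{\Sp^n}|x-z|^pf(z)\,d\mu(z).
\]
Then
\[
\N\Big(\frac{\log u}p\Big)\leq\N\Big(\frac{\log f}q\Big).
\]
\end{theorem}

\begin{proof}
Write $h=(\log u)/p$ and $g=(\log f)/q$. We may assume $\N(g)<\infty$. Let $\rho>0$ be any number with $\N(g)\leq1/\rho$. It is enough to show that
\begin{equation}\label{eq-goal}
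2\sinh\big(h(y)-h(x)\big)\leq\frac{|x-y|}\rho
\end{equation}
for every ordered pair of distinct points $x,y\in\Sp^n$. Fix such a pair and take the inversion of radius $\rho$ given by Lemma \ref{lem-pair}, so that $x\in\Sigma$ and $x^*=y$.

For $z\in\Sigma$, the bound $\N(g)\leq 1/\rho$ and \eqref{eq-i1} give
\[
2\sinh\big(g(z)-g(z^*)\big)\leq\frac{|z-z^*|}\rho=2\sinh\big(\log\lambda(z)\big).
\]
Hence $g(z)-g(z^*)\leq\log\lambda(z)$, that is,
\begin{equation}\label{eq-f}
f(z)\leq\lambda(z)^qf(z^*)\quad\text{for }z\in\Sigma .
\end{equation}

Put $D(z):=|x-z^*|/\lambda(z)$. By \eqref{eq-i3}, we have $D(z)\geq|x-z|$ for $z\in\Sigma$. By \eqref{eq-i2} with $z^*$ in place of $z$, we also have $D(z)=|x^*-z|/\lambda(x)$. Now split the integrals defining $u(x)$ and $u(x^*)$ over the two caps, and carry the cap $\{\lambda<1\}$ to $\Sigma$ by the inversion. Using the Jacobian $\lambda^{2n}$ and \eqref{eq-i2}, we find
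\begin{align*}
u(x)&=\int_\Sigma\Big[|x-z|^pf(z)+D(z)^p\lambda(z)^qf(z^*)\Big]d\mu(z),\\
\lambda(x)^{-p}u(x^*)&=\int_\Sigma\Big[D(z)^pf(z)+|x-z|^p\lambda(z)^qf(z^*)\Big]d\mu(z).
\end{align*}
Subtracting and using \eqref{eq-f}, we obtain
\begin{equation}\label{eq-compare}
u(x)-\frac{u(x^*)}{\lambda(x)^{p}}=\int_\Sigma\big[D(z)^p-|x-z|^p\big]\big[\lambda(z)^qf(z^*)-f(z)\big]d\mu(z)\geq0 .
\end{equation}
Since $x^*=y$, this says that $h(y)-h(x)\leq\log\lambda(x)$. By \eqref{eq-i1} we have $2\sinh(\log\lambda(x))=|x-y|/\rho$, and \eqref{eq-goal} follows.
\end{proof}

\section{Contraction argument and proof of the main result}

It remains to prove the second inequality in \eqref{eq-chain}. We do so for a general nonlinearity.

\begin{theorem}\label{thm-general}
Let $p>0$ and let $F:(0,\infty)\to(0,\infty)$ be a $C^1$ function with
\begin{equation}\label{eq-F}
|tF'(t)|<\frac{2n+p}{p}\,F(t)\quad\text{for all }t>0 .
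\end{equation}
Then every positive solution $v\in C^1(\Sp^n)$ of
\begin{equation}\label{eq-IE}
v(x)=\int_{\Sp^n}|x-z|^pF(v(z))\,d\mu(z)
\end{equation}
is constant.
\end{theorem}

\begin{proof}
Let $q=2n+p$, $h=(\log v)/p$, and $g=(\log F(v))/q$. The function $h$ is bounded and Lipschitz, so $\N(h)<\infty$. The range of $v$ is a compact interval in $(0,\infty)$, so \eqref{eq-F} gives
\[
\theta:=\frac pq\,\max_{\min v\leq t\leq\max v}\frac{|tF'(t)|}{F(t)}<1 .
\]
The mean value theorem, applied to $s\mapsto\log F(e^s)$, shows that
\[
|g(x)-g(y)|\leq\theta\,|h(x)-h(y)|\quad\text{for all }x,y\in\Sp^n .
\]
By convexity, $\sinh(\theta s)\leq\theta\sinh s$ for $s\geq0$, and therefore $\N(g)\leq\theta\N(h)$. Together with Theorem \ref{thm-twopoint}, this yields
\[
\N(h)\leq\N(g)\leq\theta\N(h).
\]
Hence $\N(h)=0$, and $v$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $v$ be a positive smooth solution of \eqref{eq-main}. By Lemma \ref{lem-green}, it solves \eqref{eq-IE} with $p=2m-n$ and $F(t)=\gamma(\ve t+t^{-\alpha})$. Here $(2n+p)/p=\alpha^*$, and
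\[
\alpha^*F(t)-|tF'(t)|\geq\gamma\big[(\alpha^*-1)\ve t+(\alpha^*-\alpha)t^{-\alpha}\big].
\]
Both terms in the bracket are non-negative. The first is positive in case (1) and the second is positive in case (2). Thus \eqref{eq-F} holds, and $v$ is constant by Theorem \ref{thm-general}. Finally, as $\gjms(1)\neq0$, a positive constant $v$ solves \eqref{eq-main} exactly when $(1-\ve)v=v^{-\alpha}$.
\end{proof}

We close with two remarks on the argument.

\begin{remark}
The number $\theta$ depends on the solution $v$. This does no harm, because the inequality $\N(h)\leq\theta\N(h)$ is used for that one solution only. For this reason no a priori estimate is required.
\end{remark}

\begin{remark}
Theorem \ref{thm-twopoint} is sharp. Indeed, let $u$ be a non-constant positive solution of \eqref{eq-main} with $(\ve,\alpha)=(0,\alpha^*)$. Then $u$ is the potential of $f=\gamma u^{-q/p}$, so $(\log f)/q$ and $-(\log u)/p$ differ by a constant. The two sides of the estimate are therefore equal and non-zero.
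\end{remark}

\end{document}
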